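# Is the separation of α-peak, excess wing, and β-process in super-cooled liquids unique?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dielectric spectra of molecular glass formers have been reconciled with frequency-temperature superposition by a product of three fit functions, describing the α-peak, the excess wing, and a β-process. We prove that, for spectra of this form, the outcome does not depend on the fit functions. Any other product of three temperature-independent shapes that reproduces the spectra has the same time constants, the same β-process, and a wing tied to the α-process. At most one constant remains free, and it is fixed if the α-peak is required to carry no wing. An analogous result holds for a β-peak that broadens on cooling. For data of finite accuracy and negligible β-process, we obtain a stable test that uses no fit function, and determine within about a factor of two the accuracy needed to detect a temperature-dependent wing exponent.

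---

Whether the main relaxation of a super-cooled liquid keeps its shape on cooling is among the oldest questions in glass research. This property, frequency-temperature superposition (FTS), is easily checked for an isolated peak. Near the glass transition, however, the α-peak overlaps with an excess wing and often with a β-peak. A statement on FTS then presupposes a decomposition of the spectrum.

Several decompositions are in use. In the scaling of Dixon *et al.* [1], peak and wing change together. Schneider *et al.* [2] inferred from aging experiments that the wing is a submerged β-peak with its own time constant. Blochowicz *et al.* [3] described peak and wing by one distribution of relaxation times, whose wing exponent decreases on cooling. Olsen *et al.* [4] argued that FTS holds whenever secondary processes do not interfere.

Gainaru *et al.* [5] fitted glycerol, propylene carbonate, and fluoroaniline with a three-step relaxation function in which the exponents of peak and wing are constant. They concluded that the α-process obeys FTS, that the wing gains strength on cooling, and that it is distinct from the β-process. They also stated that their fits could not decide between this picture and that of Ref. [3].

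Later work extended the analysis [6,7], compared different techniques [8], and separated a generic α-peak from dipolar cross-correlations [9]. Still, a recent review notes that the verdict on FTS depends on the method of analysis, with opposite conclusions drawn from the same data [10]. For *additive* mixtures, Harshman *et al.* [11] argued that relative shifts of the components improve uniqueness. We know of no corresponding result for the nonlinear ansatz of Ref. [5], in which, moreover, two components do not shift against each other at all.

In this paper we show that the conclusions of Ref. [5] cannot be altered by any other choice of temperature-independent shapes that gives the same spectra. The competing shapes are arbitrary, and the competing wing may have its own time constant. We first treat exact spectra and then turn to finite accuracy. No data are fitted.

By a *shape* we mean any function $\phi(t)=\int e^{-rt}d\mu(r)$, with $\mu$ a probability distribution of rates $r>0$. It is analytic for ${\rm Re}\,t>0$ and decays from 1 to 0. A *description* of the relaxation function on a closed temperature interval is a product of the Williams type [5,12],

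$$
F(t,T)=\phi_\alpha(t/\tau_\alpha)\prod_{j=ex,\beta}\big[S_j+(1-S_j)\,\phi_j(t/\tau_j)\big],\tag{1}
$$

with temperature-independent shapes and continuous functions $\tau_j(T)>0$ and $0<S_j(T)\le1$. The loss $\epsilon''=\Delta\epsilon\,\omega\int_0^\infty F\cos\omega t\,dt$ is analytic in $\omega>0$. Hence two descriptions that give the same loss in any frequency window give the same $F$.

We say that a quantity *drifts* if it takes each value at only finitely many temperatures. Within a description, each ratio of time constants is required to be constant or to drift. This is automatic for analytic temperature laws. Constant factors in the time constants can be absorbed in the shapes, and we do so freely.

Finally, a shape is called *free* if no nonzero polynomial relation with constant coefficients connects finitely many copies $\phi(\lambda t)$ with different $\lambda>0$. We show below that the shapes of Ref. [5] are free.

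**Theorem 1.** *Let $F$ have a description, the reference, with the following properties:*

- *$\tau_{ex}=\tau_\alpha$, and $\tau_\beta/\tau_\alpha$ drifts;*
- *$S_{ex}<1$ and $S_\beta<1$, and neither is constant;*
- *$\phi_\alpha$ decays faster than any power, and $\phi_{ex}$ and $\phi_\beta$ are free.*

*Then any other description of $F$, marked by primes, satisfies*

$$
\tau'_\alpha=\tau'_{ex}=\tau_\alpha,\qquad \tau'_\beta=\tau_\beta,\qquad S'_\beta=S_\beta,\qquad \phi'_\beta=\phi_\beta,\tag{2}
$$

*up to constant factors in the time scales and the naming of its two secondary factors. Moreover, there is a constant $c>0$ such that*

$$
S'_{ex}=cS_{ex},\qquad \phi'_\alpha\phi'_{ex}=\phi_\alpha\phi_{ex},\qquad
\phi'_\alpha=\phi_\alpha\Big[\phi_{ex}+\frac{1-\phi_{ex}}{c}\Big].\tag{3}
$$

Note that the three listed properties are demanded of the reference only.

We begin the proof at long times, where the brackets in Eq. (1) tend to $S_j$. With $\lambda=\tau_\alpha/\tau'_\alpha$ we have

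$$
\lim_{u\to\infty}\frac{\phi_\alpha(u/\lambda)}{\phi'_\alpha(u)}=\frac{S'_{ex}S'_\beta}{S_{ex}S_\beta}\equiv c .\tag{4}
$$

Suppose that $\lambda$ differs at two temperatures. Dividing the two limits gives $\phi_\alpha(qu)\ge\eta\,\phi_\alpha(u)$ for some $q>1$, some $\eta>0$, and all large $u$. Iteration yields a power-law lower bound on $\phi_\alpha$, contrary to assumption. Thus $\lambda$ is constant and we may set $\tau'_\alpha=\tau_\alpha$. By Eq. (4), $c$ is then constant too. This step uses neither $S_j<1$ nor the temperature independence of the secondary shapes.

To separate the remaining factors, we linearize Eq. (1) with formal (Kähler) differentials, a device familiar from differential algebra [13]. Let $K$ be the field of meromorphic functions on ${\rm Re}\,t>0$. Let $\Omega$ be the vector space over $K$ spanned by symbols $df$, $f\in K$, subject only to the sum rule, the product rule, and $d({\rm const})=0$. The operation $d$ is not the time derivative. We need one standard fact: functions that are algebraically independent over $\mathbb C$ have differentials that are linearly independent over $K$ [14].

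The shift $Z^sf(t)=f(e^{-s}t)$ acts on $\Omega$ by $Z^s(g\,df)=(Z^sg)\,d(Z^sf)$. Finite sums $D=\sum_s f_sZ^s$ with $f_s\in K$ form a noncommutative ring $R$ that acts on $\Omega$. Let ${\rm ord}\,D$ be the least $s$ with $f_s\ne0$, and ${\rm ord}\,0=\infty$. Orders add under multiplication, so a product of nonzero elements is nonzero. The ring has the following property:

(∗) *Any $n+1$ elements $m_i$ of $R^n$ obey a relation $\sum_i D_im_i=0$ with $D_i\in R$ not all zero.*

This follows by a classical counting argument, due to Tamari. The exponents occurring in the $m_i$ generate a group isomorphic to $\mathbb Z^k$. Seek $D_i$ with exponents in a cube of side $N$ in this group. There are $(n+1)N^k$ unknown coefficients in $K$ and at most $n(N+N_0)^k$ homogeneous linear equations, with $N_0$ fixed. For large $N$ a nonzero solution exists.

For $n=1$, (∗) says that any two nonzero elements of $R$ have a common nonzero left multiple (Ore's condition). Consequently, the elements of $\Omega$ that are annihilated by some $D\neq0$ are closed under addition and under the action of $R$. We set them to zero and call the quotient $M$. In $M$, the equation $Dm=0$ implies $D=0$ or $m=0$. For a free shape, the $Z^sd\phi$ are linearly independent over $K$, so that $d\phi\ne0$ in $M$.

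**Lemma 1.** *Let $V_1,\dots,V_Q$ be finite-dimensional $K$-subspaces of $M$. Consider all relations*

$$
\sum_{p=1}^Q Z^{s_p}m_p=0,\qquad m_p\in V_p,\tag{5}
$$

*in which no proper nonempty subsum vanishes. The differences $s_p-s_q$ occurring in them form a finite set.*

*Proof.* Choose a maximal $R$-independent family $e_i$ in $M$. Each $m\in M$ obeys $Dm=\sum_iD_ie_i$ for some $D\ne0$. Define

$$
v(m)=\min_i{\rm ord}\,D_i-{\rm ord}\,D .
$$

Multiplying the defining equation from the left by a nonzero element of $R$ does not change this number. Passing to common left multiples therefore shows that $v$ is well defined and that $v(m+\tilde m)\ge\min[v(m),v(\tilde m)]$. Also, $v(m)$ is finite for $m\ne0$, and $v(fZ^sm)=v(m)+s$ for $f\neq0$.

It follows that, in a vanishing sum of nonzero terms, the least value of $v$ occurs at least twice. Nonzero elements with distinct values are thus linearly independent over $K$. Hence $v$ takes at most $\dim V_p$ finite values on $V_p$.

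We now use induction on $Q$, the case $Q=1$ being trivial. For $Q\ge2$, all terms of Eq. (5) are nonzero, and some pair obeys $s_p-s_q=v(m_q)-v(m_p)$. There are finitely many possibilities for the pair and for this difference $s$. For each of them, merge the two terms into one, with the subspace $Z^sV_p+V_q$. This gives a relation of the same kind with $Q-1$ terms. ∎

Returning to Theorem 1, we form $dF/F$ at fixed temperature. Factor $j$ of Eq. (1) contributes

$$
Z^{\ln\tau_j}\,\frac{d\phi_j}{k_j+\phi_j},\qquad k_\alpha=0,\qquad k_{j}=\frac{S_j}{1-S_j}\quad(j=ex,\beta),\tag{6}
$$

or zero if $S_j=1$. The fraction lies in the space $K\,d\phi_j$, which does not depend on $T$. In each description, we make proportional time constants equal and collect their contributions into one term. Equating the two expressions for $dF/F$ gives a vanishing sum in $M$, which we split into minimal vanishing subsums.

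By Lemma 1, two terms can belong to the same subsum only if the ratio of their time constants lies in a fixed finite set. If this ratio drifts, that happens at finitely many temperatures, which we discard. This applies to any two terms of the same description. Since $\tau'_\alpha=\tau_\alpha$, it also applies when exactly one of the two terms carries $\tau_\alpha$. At all remaining temperatures, therefore, the two terms carrying $\tau_\alpha$ are equal. The β-term of the reference, which is nonzero, equals a single primed term whose time constant drifts against $\tau_\alpha$.

Apart from the common shift, the reference term carrying $\tau_\alpha$ is

$$
\frac{d\phi_\alpha}{\phi_\alpha}+\frac{d\phi_{ex}}{k_{ex}(T)+\phi_{ex}} .\tag{7}
$$

It varies with temperature, because $d\phi_{ex}\neq0$ and $S_{ex}$ takes infinitely many values. It cannot, then, always equal the fixed element $d\phi'_\alpha/\phi'_\alpha$. So one primed secondary factor shares the time constant $\tau_\alpha$, and we name it the wing.

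The other primed factor must match the β-term. By Lemma 1, $\tau'_\beta/\tau_\beta$ takes finitely many values. Being continuous, it is constant, and we set it to 1. Equality of the β-terms now reads $d\phi'_\beta=\kappa\,d\phi_\beta$, where $\kappa\in K$ is defined by

$$
k'_\beta(T)+\phi'_\beta=\kappa\,[k_\beta(T)+\phi_\beta].\tag{8}
$$

As $d\phi_\beta\ne0$, the function $\kappa$ is the same at all remaining temperatures. Subtracting Eq. (8) at two of them with different $k_\beta$ shows that $\kappa$ is a number. The limits $t\to\infty$ and $t\to0$ then give $k'_\beta=\kappa k_\beta$ and $\kappa=1$. This proves Eq. (2), the discarded temperatures being recovered by continuity.

Equation (4) now gives $S'_{ex}=cS_{ex}$. We cancel the β-factor and put $W=\phi_\alpha\phi_{ex}$ and $W'=\phi'_\alpha\phi'_{ex}$. What remains is

$$
W+S_{ex}(\phi_\alpha-W)=W'+cS_{ex}(\phi'_\alpha-W').\tag{9}
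$$

Since $S_{ex}$ varies, we may compare coefficients, and Eq. (3) follows. This completes the proof of Theorem 1. ∎

The constant $c$ describes the transfer of a fixed part of the wing into the α-peak. Being positive, it cannot reverse the temperature trend of the wing strength $1-S_{ex}$. To fix it, call an α-peak *wing-free* if $(1-\phi_\alpha)/(1-\phi_{ex})\to0$ for $t\to0$. This holds for Cole-Davidson (CD) shapes whose wing exponent $\gamma$ is below the peak exponent $\beta$, as for all three liquids of Ref. [5]. For a wing-free reference, Eq. (3) gives

$$
\lim_{t\to0}\frac{1-\phi'_\alpha}{1-W}=1-\frac1c ,\tag{10}
$$

so that $c\ge1$. If the primed α-peak is wing-free as well, the limit vanishes, because $1-\phi'_{ex}\le1-W$. Then $c=1$ and the two descriptions are identical.

Alternatively, suppose that both descriptions extend to a temperature at which the reference has $S_{ex}=S_\beta=1$, as was found for glycerol at 289 K and above [5]. Equation (4) then gives $c\le1$. Hence $c=1$, now without any condition on the primed shapes.

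The time constants do not even depend on the product rule. Let a competing expression for $F$ be built from finitely many fixed shapes by arbitrary sums and products, with temperature-dependent coefficients, and let all time constants be analytic in $T$. Its contribution to $dF/F$ again consists of terms as in Eq. (5). Each of the two reference terms is nonzero at infinitely many temperatures, and at all but finitely many of these it must equal one competing term. By Lemma 1, one of the corresponding ratios of time constants takes some value infinitely often, and so is constant. Thus $\tau_\alpha$ and $\tau_\beta$ both occur among the competing time constants, up to constant factors.

The assumption of free shapes cannot simply be dropped. For $\phi_{ex}=\phi_\beta=1/(1+t^a)$ with $0<a\le1$, each bracket in Eq. (1) equals $[1+S(t/\tau)^a]/[1+(t/\tau)^a]$. Exchanging the two numerators gives

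$$
S'_{ex}=S_\beta(\tau_\alpha/\tau_\beta)^a,\qquad S'_\beta=S_{ex}(\tau_\beta/\tau_\alpha)^a .
$$

Whenever both numbers are at most 1, this is a second description, in general with different strengths.

Next we verify that the shapes used in practice are free. Consider

$$
h(t)=\int_0^\infty e^{-rt}\,G(r)\,\frac{dr}{r},\qquad G(r)\propto\frac{(r/\rho)^p}{1+(r/\rho)^q},\qquad 0<p<q .\tag{11}
$$

The β-distribution of Ref. [3], with parameters $a$ and $b$, has $p=a$ and $q=a(1+b)$. Its symmetric version, used in Ref. [5], has $q=2a$ and $\rho=1/\tau_\beta$. The CD function with exponent $0<\gamma<1$ is $\Gamma(\gamma,t)/\Gamma(\gamma)=e^{-t}h(t)$, with $p=1-\gamma$ and $q=\rho=1$.

**Lemma 2.** *Functions $h_1,\dots,h_n$ of the form (11) with distinct pairs $(q_i,\rho_i)$ are algebraically independent. In particular, each of them is free. The CD function is free as well.*

*Proof.* We use an elementary form of the Stokes-jump argument of Écalle's resurgence theory (see Ref. [15]). It rests on a classical fact: a function that is analytic and bounded in a sector of opening greater than $\pi$, and decays exponentially along an interior ray, vanishes identically. Indeed, the Phragmén-Lindelöf principle extends the decay to all interior rays, and Carlson's theorem then applies to a half-plane inside the sector [16]. Sectors are taken on the Riemann surface of the logarithm.

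Let $P(h_1,\dots,h_n)=0$ be a nontrivial relation of least degree, and omit any $h_i$ that does not occur in it. The poles of $G_i$ nearest in angle to the positive axis are simple and lie at $\rho_ie^{\pm i\pi/q_i}$. Put $\theta_0=\pi/\max q_i$. Among the functions with maximal $q_i$, let $h_1$ have the smallest $\rho_i$.

Integration along a pole-free ray $\arg r=\theta$ in Eq. (11) defines a bounded analytic function for $|\arg t+\theta|<\pi/2$. Rays not separated by a pole give continuations of one another. Thus a short closed interval of angles just below $\theta_0$ defines continuations $h_i^-$ of the $h_i$, and one just above $\theta_0$ defines functions $h_i^+$. Each set is bounded in a sector of opening greater than $\pi$ containing the ray $\arg t=-\theta_0$. On this ray the residue theorem gives

$$
h_i^+-h_i^-=c_i\,e^{-\rho_i|t|},
$$

where $c_i\ne0$ if $q_i$ is maximal and $c_i=0$ otherwise.

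By continuation, $P(h^-)=0$. Hence $P(h^+)$ decays exponentially on the ray, and so vanishes too. Taylor expansion of $P$ on the ray now gives

$$
0=P(h^+)-P(h^-)=c_1e^{-\rho_1|t|}\,\partial_1P(h^-)+O(e^{-\tilde\rho|t|}),\qquad \tilde\rho>\rho_1 .
$$

Therefore $\partial_1P(h^-)$ decays exponentially and vanishes identically. This is a nontrivial relation of lower degree, a contradiction.

Finally, suppose a polynomial in the CD functions $e^{-\lambda_it}h(\lambda_it)$ vanishes. Group its monomials by their total exponential rate, and divide by the slowest exponential. The slowest group is then a nonzero polynomial in the $h(\lambda_it)$ that decays exponentially for real $t\to\infty$. It is bounded in a sector of opening greater than $\pi$, and so vanishes. This contradicts the first part. ∎

Theorem 1 thus covers the model of Ref. [5] with a β-peak of constant shape, as reported there for fluoroaniline above $T_g$. A thermally activated β-process, however, broadens on cooling [3]. This does not spoil uniqueness.

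**Theorem 2.** *In Theorem 1, let the two β-shapes instead be symmetric distributions of the form (11), with continuous width parameters $a(T)$ and $a'(T)$, and let $a(T)$ drift. The primed α-peak and wing remain arbitrary. Then $a'=a$, and Eqs. (2) and (3) hold.*

*Proof.* The argument based on Eq. (4) is unchanged. Let $e_a$ be the differential of the symmetric shape with parameter $a$. By Lemma 2, the $e_a$ are $R$-independent in $M$. Let $m(T)$ be the difference between the two β-contributions (6). Since both descriptions give the same $dF/F$, it is an $R$-linear combination of the four fixed elements $d\phi_\alpha$, $d\phi_{ex}$, $d\phi'_\alpha$, and $d\phi'_{ex}$. On the other hand, its component along $e_{a(T)}$ vanishes only if $a$, $\tau_\beta$, and $S_\beta$ all agree with their primed values.

Suppose they disagree at infinitely many temperatures. Since $a$ drifts, we can choose five of these, $T_1,\dots,T_5$, such that $a(T_i)$ differs from $a(T_l)$ and $a'(T_l)$ for all $l<i$. Each $m(T_i)$ then has a component that its predecessors lack. The five elements are therefore $R$-independent, contradicting (∗) with $n=4$.

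So the β-parameters agree at all but finitely many temperatures, and by continuity everywhere. Cancel the β-factors. As before, Lemma 1 and Eq. (7) exclude a drift of $\tau'_{ex}/\tau_\alpha$, and Eq. (9) completes the proof. ∎

We now turn to data of finite accuracy, in a range where the β-process is negligible. By Eq. (9), the normalized loss as a function of $\omega\tau_\alpha$ then depends linearly on $S_{ex}$. Write $g_i(x)$ for $\epsilon''$ at temperature $T_i$, with $x=\ln\omega$. Take three temperatures whose values $S_i=S_{ex}(T_i)$ obey $S_1<S_2<S_3$. Eliminating the two unknown shapes gives

$$
g_2(x)=A\,g_1(x+\sigma_1)+B\,g_3(x+\sigma_3),\tag{12}
$$

$$
\sigma_i=\ln\frac{\tau_\alpha(T_2)}{\tau_\alpha(T_i)},\qquad
A=\frac{\Delta\epsilon_2}{\Delta\epsilon_1}\,\frac{S_3-S_2}{S_3-S_1},\qquad
B=\frac{\Delta\epsilon_2}{\Delta\epsilon_3}\,\frac{S_2-S_1}{S_3-S_1}.
$$

Equation (12) takes the place of the usual master plot. It contains only measured spectra and four numbers. All its terms are positive, so if $\ln\epsilon''$ is known within $\delta$, the logarithms of its two sides must agree within $2\delta$. If no choice of the four numbers achieves this, every choice of peak and wing shapes is refuted at once.

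The test also determines its parameters stably. *Let peak and wing be CD functions, with $0<\gamma<\beta\le1$. Fix any finite frequency window and a compact set of trial values $(A,B,\sigma_1,\sigma_3)$, with $A,B>0$, that contains the true ones. Then there is a constant $C$ such that, for $\delta\le1$, all trial values that pass the test lie within $C\delta$ of the true ones.*

To prove this, consider $\phi_\alpha$, $t\partial_t\phi_\alpha$, $W$, and $t\partial_tW$. At long times they behave, up to nonzero factors, as

$$
t^{\beta-1}e^{-t},\qquad t^{\beta}e^{-t},\qquad t^{\beta+\gamma-2}e^{-2t},\qquad t^{\beta+\gamma-1}e^{-2t}.
$$

The four powers are distinct. In any finite combination of rescaled copies one term therefore dominates, and the copies are linearly independent. By Fourier transformation and analyticity, the translates of $g_1$, $g_3$, $\partial_xg_1$, and $\partial_xg_3$ are linearly independent on any window.

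The exact right-hand side of Eq. (12) thus equals $g_2$ only at the true parameters, and its four parameter derivatives there are independent. By compactness, the largest exact residual in the window is at least a positive constant times the distance from the true parameters. For values that pass the test this residual is $O(\delta)$, which proves the claim.

It remains to ask what accuracy distinguishes this picture from a changing wing exponent, the question left open in Ref. [5]. Let the wings be power laws $\omega^{-\gamma(T)}$, with $\gamma$ covering an interval of length $\Delta\gamma$. Let their ranges overlap over a length $\ell$ in $\ln\omega\tau_\alpha$, where $\tau_\alpha$ is whichever time constant the description uses. Put $z=\ell\,\Delta\gamma/4$. *The least uniform error $\delta_*$ in $\ln\epsilon''$ with which combinations of two fixed functions of $\omega\tau_\alpha$ can imitate these wings on the overlap obeys*

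$$
\tfrac14\ln\cosh z\;\le\;\delta_*\;\le\;\tfrac14z^2 .\tag{13}
$$

For the lower bound, take the two extreme exponents and their mean. Sample these three spectra at both ends and at the center of the overlap. Rescaling rows and columns does not affect logarithmic errors, and brings the samples to the form

$$
\begin{pmatrix}e^{z}&1&e^{-z}\\1&1&1\\e^{-z}&1&e^{z}\end{pmatrix}.
$$

An imitation with error $\delta$ has positive entries and rank at most two. One of its rows is therefore a combination of the other two with weights $A,B\ge0$. If this is the middle row, the central column gives $A+B\ge e^{-2\delta}$, while the sum of the outer columns gives $(A+B)\cosh z\le e^{2\delta}$. If it is an outer row, the ratio of its end entries gives $e^{2z-2\delta}\le e^{2\delta}$. In both cases $e^{4\delta}\ge\cosh z$.

For the upper bound, divide out the mean power law and the amplitudes. The spectra become $e^{-zuy}$, where $u$ labels the exponent, $y$ labels the frequency, and $|u|,|y|\le1$. Jensen's inequality and Hoeffding's lemma [17] give

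$$
e^{-zuy}\le\tfrac{1+u}{2}\,e^{-zy}+\tfrac{1-u}{2}\,e^{zy}\le e^{-zuy+z^2/2}.
$$

The middle expression, multiplied by $e^{-z^2/4}$, is the required imitation. This proves Eq. (13).

For small $z$ the two bounds differ by a factor of two. As an illustration, a change $\Delta\gamma=0.1$ can be hidden to within 0.75% over three decades and to within 2.1% over five. It necessarily produces an error of at least 1.0% over five decades and at least 2.5% over eight. A changing exponent thus shows up only in second order, which makes it understandable that fixed and variable exponents can fit equally well.

Concluding, we have shown that spectra of the form proposed in Ref. [5] have essentially one three-step decomposition. Its time constants, its β-process, and the temperature trend of its wing strength are determined by the spectra. With a wing-free α-peak, so are all three shapes, and hence the exponents $\beta$ and $\gamma$. In particular, no choice of fixed shapes in Eq. (1) can turn the wing into a process whose time constant separates from $\tau_\alpha$.

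These results do not establish that a particular liquid obeys Eq. (1). Theorems 1 and 2 concern exact spectra on a temperature interval. Our error bounds cover peak and wing only, so that any residual β-contribution must be counted in $\delta$. Where that contribution is small, the experimental decision can be based on Eq. (12), with the accuracy specified by Eq. (13).

---

[1] P. K. Dixon *et al.*, Phys. Rev. Lett. **65**, 1108 (1990).

[2] U. Schneider, R. Brand, P. Lunkenheimer, and A. Loidl, Phys. Rev. Lett. **84**, 5560 (2000).

[3] Th. Blochowicz, Ch. Tschirwitz, St. Benkhof, and E. A. Rössler, J. Chem. Phys. **118**, 7544 (2003); arXiv:cond-mat/0212273.

[4] N. B. Olsen, T. Christensen, and J. C. Dyre, Phys. Rev. Lett. **86**, 1271 (2001).

[5] C. Gainaru, A. Brodin, V. Novikov, and E. A. Rössler, arXiv:cond-mat/0604597.

[6] A. Brodin, C. Gainaru, V. Porokhonskyy, and E. A. Rössler, J. Phys.: Condens. Matter **19**, 205104 (2007).

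[7] C. Gainaru, R. Kahlau, E. A. Rössler, and R. Böhmer, J. Chem. Phys. **131**, 184510 (2009).

[8] E. A. Rössler and M. Becher, J. Chem. Phys. **160**, 074501 (2024).

[9] F. Pabst *et al.*, arXiv:2008.01021.

[10] T. Böhmer, F. Pabst, J. Gabriel, R. Zeißler, and T. Blochowicz, arXiv:2412.17014.

[11] R. A. Harshman, S. Hong, and M. E. Lundy, J. Chemometrics **17**, 363 (2003).

[12] G. Williams, Adv. Polym. Sci. **33**, 59 (1979).

[13] J. Johnson, Ann. Math. **89**, 92 (1969).

[14] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995), Theorem 16.14.

[15] D. Sauzin, arXiv:0706.0137.

[16] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed. (Oxford, 1939), §§5.6–5.8.

[17] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
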